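\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\var}{\operatorname{var}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\begin{center}
{\Large\textbf{Approximating sums of products of\\ Littlewood-Richardson coefficients}}
\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Put a partition on each arrow of a quiver, and weight each vertex by a Littlewood-Richardson coefficient. The total weight is a nonabelian version of the number of integer flows. We show that it has a randomized approximation scheme running in quasipolynomial time, on every quiver, when the ranks and the capacities of the arrows are bounded. The case of rank one contains the permanent. In particular, one can approximately count the subrepresentations of a general representation of any acyclic quiver with bounded dimensions. The same method approximates the intersection number of two irreducible subvarieties of a product of many small Grassmannians. The proof uses the Hodge index theorem to show that every order relation between boxes creates a definite amount of noise. This reduces the nonabelian problem to logarithmically many abelian ones.
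\end{abstract}

\section{Introduction}

A single Littlewood-Richardson coefficient of bounded rank is easy to compute. Rassart \cite{Rassart} wrote $c_{\lambda\mu}^{\nu}$ as a vector partition function, and showed that for $\GL_k$ it is given by finitely many polynomials, one on each cone of a chamber complex. When the rank grows, the computation is $\#P$-complete \cite{Narayanan}.

In invariant theory and enumerative geometry, the coefficients tend to occur many at a time. The dimension of a space of quiver semi-invariants is a sum of products of Littlewood-Richardson coefficients, with one partition for each arrow and one factor for each vertex. So is the number of subrepresentations of a general representation \cite{CB,DSW}. For bounded rank each factor is easy, but there are exponentially many terms. Already in rank one the sum counts integer flows, so it includes the permanent and is $\#P$-hard \cite{Valiant}. One therefore asks for approximations.

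In rank one this question has been answered. Jerrum, Sinclair and Vigoda \cite{JSV} gave a fully polynomial randomized approximation scheme for the permanent. Such schemes were recently found for common bases of two matroids \cite{OpenAI1,ChenLiu}, and for integer flows and contingency tables with bounded cells \cite{OpenAI2,ChenLiu}. These results do not apply directly in higher rank. The rows of a partition must be weakly decreasing, and this destroys the matroid exchange property (see Section~\ref{sec:example}). For the decision problem, the passage from sets to order ideals was made by Tardos \cite{Tardos}.

In this paper we make that passage for counting, in every bounded rank (Theorem~\ref{thm:main}). We express the sum through a Lorentzian function on order ideals (Section~\ref{sec:lor}). We treat posets without relations in Section~\ref{sec:anti}, and measure the effect of a relation in Section~\ref{sec:rel}. The two are combined into a Poincar\'e inequality (Theorem~\ref{thm:poincare}), which gives the algorithm (Section~\ref{sec:alg}).

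The result has two limitations. The running time is quasipolynomial, and the partitions on the arrows must be bounded. In particular we do not settle whether a single Littlewood-Richardson coefficient with arbitrarily many rows can be approximated in polynomial time.

\subsection{Flows of partitions}

Let $\Gamma$ be a quiver; oriented cycles are allowed. Give each vertex $v$ a rank $d_v\geq1$ and a dominant weight $\nu_v\in\mathbb Z^{d_v}$. Give each arrow $e:u\to v$ a \emph{capacity} $\rho_e$, which is a partition with at most $\min(d_u,d_v)$ rows. Write $V_\lambda$ for the irreducible representation of highest weight $\lambda$.

\begin{definition}
The \emph{flow number} of these data is
\begin{equation}\label{eq:flow}
Z=\sum_{(\lambda_e\subseteq\rho_e)_e}\ \prod_v\ \dim\operatorname{Hom}_{\GL_{d_v}}\Big(V_{\nu_v},\ \bigotimes_{e\text{ out of }v}V_{\lambda_e}\otimes\bigotimes_{e\text{ into }v}V_{\lambda_e}^*\Big).
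\end{equation}
\end{definition}

If all $d_v=1$, then $Z$ counts integer flows with net flow $\nu$. For the complete acyclic quiver with large capacities this is Kostant's partition function.

\begin{theorem}\label{thm:main}
Fix $k$. There is a randomized algorithm with the following property. It takes $0<\varepsilon<1$ and data as above, with all $d_v\leq k$, all $\rho_e$ inside the $k\times k$ square, and the $\nu_v$ in unary. With probability at least $3/4$ it returns a number between $(1-\varepsilon)Z$ and $(1+\varepsilon)Z$. On data of size $N$, its running time is
\[
\varepsilon^{-O(1)}\exp\big(O(\log^3N)\big).
\]
\end{theorem}

\begin{corollary}\label{cor:main}
For fixed $k$, the following numbers can be approximated in the same sense.
\begin{enumerate}
\item The number of $\beta$-dimensional subrepresentations of a general $\alpha$-dimensional representation of an acyclic quiver, where $\beta\leq\alpha$, all $\alpha_v\leq k$, and the Euler form $\langle\beta,\alpha-\beta\rangle$ vanishes.
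\item The multiplicity of any irreducible representation of $\prod_v\GL(E_v)$ in the exterior algebra of $\bigoplus_{e:u\to v}E_u\otimes E_v^*$, for any quiver and spaces $E_v$ of dimension at most $k$.
\end{enumerate}
\end{corollary}

\subsection{Lorentzian functions on ideals}

An \emph{ideal} of a finite poset $Q$ is a subset closed downwards. We write $K+b$ for $K\cup\{b\}$, and call $b\notin K$ \emph{addable} to an ideal $K$ if $K+b$ is an ideal. Two ideals $I,I'$ of equal size are \emph{adjacent} if $|I\setminus I'|=1$.

Let $f$ be a function on the ideals of size $d$. For an ideal $K$ of size $d-2$, define a symmetric matrix on the elements addable to $K$ by
\[
H_K(b,c)=f(K+b+c)\quad(b\neq c),\qquad H_K(b,b)=\sum_{b'}f(K+b+b'),
\]
where the sum is over the $b'>b$ that are addable to $K+b$.

\begin{definition}
The function $f$ is \emph{positive Lorentzian} of degree $d$ if $f>0$ and every $H_K$ has at most one positive eigenvalue. It is \emph{Lorentzian} if it is a limit of such functions.
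\end{definition}

For a disjoint union of chains, these are the normalized coefficients of the Lorentzian polynomials of Br\"and\'en and Huh \cite{BH}. Related matrices for posets appear in the work of Chan and Pak \cite{ChanPak}.

Let $H$ be a symmetric form with at most one positive eigenvalue. It is negative semidefinite on the orthogonal complement of any positive vector. Hence
\begin{align}
H(u,u)H(w,w)&\leq H(u,w)^2&&\text{if }H(w,w)>0,\label{eq:H1}\\
H(u,u)H(w,w')&\leq2H(u,w)H(u,w')&&\text{if }H(w,w)=H(w',w')=0<H(w,w').\label{eq:H2}
\end{align}
Suppose $H$ is a nonnegative $4\times4$ matrix with zero diagonal. Put $x=H_{12}H_{34}$, $y=H_{13}H_{24}$ and $z=H_{14}H_{23}$. Then $\det H=x^2-2x(y+z)+(y-z)^2\leq0$, which gives the \emph{three-term inequality}
\begin{equation}\label{eq:H3}
H_{12}H_{34}\leq2(H_{13}H_{24}+H_{14}H_{23}).
\end{equation}

Let $P^{\op}$ denote the opposite of a poset $P$. If $f$ has degree $|P|$ on $P\sqcup P^{\op}$, its \emph{diagonal} is
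\[
z(\kappa)=f\big(\kappa\sqcup(P\setminus\kappa)\big),\qquad\kappa\text{ an ideal of }P.
\]
We will deduce Theorem~\ref{thm:main} from the following statement.

\begin{theorem}\label{thm:general}
Fix $p$. Let $P=P_1\sqcup\dots\sqcup P_m$, with $m\geq2$ and all $|P_e|\leq p$. Let $f$ be Lorentzian of degree $|P|$ on $P\sqcup P^{\op}$, given by an oracle whose values are rational numbers of at most $L$ bits. Given an ideal $\kappa^0$ with $z(\kappa^0)>0$, one can approximate $Z=\sum_\kappa z(\kappa)$ within relative error $\varepsilon$, with probability at least $3/4$, in time $(L/\varepsilon)^{O(1)}\exp(O(\log^3m))$.
\end{theorem}

For a finite measure $\mu$ we use the unnormalized variance
\[
\var_\mu(G)=\min_t\sum_\xi\mu(\xi)(G(\xi)-t)^2.
\]
If the space is split into parts, this is the sum of the variances on the parts, plus the variance of their means. On two points of masses $\mu_1,\mu_2$, it lies between $\frac12$ and $1$ times $\min(\mu_1,\mu_2)(G_1-G_2)^2$.

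\section{A Lorentzian function for the flow number}\label{sec:lor}

Let $Y$ be a product of complex Grassmannians. Its Schubert varieties $\Omega_I$ and Schubert classes $\sigma_I$, of codimension $|I|$, are indexed by the ideals of a disjoint union of rectangles.

\begin{proposition}\label{prop:geom}
Let $X$ be an irreducible projective variety of dimension $d$, with a morphism $\phi:X\to Y$. Then $f(I)=\int_X\phi^*\sigma_I$ is Lorentzian of degree $d$.
\end{proposition}

\begin{proof}
We may assume $d\geq1$. Let $|K|=d-2$, and put $\Delta_b=\Omega_{K+b}$ for addable $b$. We use three standard facts about Schubert varieties in Grassmannians (see \cite{LB}). The singular locus of $\Omega_K$ has codimension at least three. The intersection $\Delta_b\cap\Delta_c$ is the reduced variety $\Omega_{K+b+c}$. The hyperplane class on $\Omega_K$ is $\sum_b\Delta_b$. Applying the last fact to $\Delta_b$ as well, we find that on the smooth locus of $\Omega_K$,
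\[
\Delta_b\Delta_c=[\Omega_{K+b+c}],\qquad\Delta_b^2=\sum_{b'>b}[\Omega_{K+b+b'}].
\]

Let $\mathbf G$ be the product of projective linear groups acting on $Y$. The variety $\{(g,x):\phi(x)\in g\Omega_K\}$ is a bundle over $X$ with irreducible fibers, so it is irreducible. By Kleiman's theorem \cite{Kleiman}, its fiber over a general $g$ is empty, or is a generically reduced surface that maps to the smooth locus of $g\Omega_K$. The intersection matrix of the $\Delta_b$ on this surface is $H_K$. Monodromy permutes the components of the surface transitively, so they all have the same intersection matrix. By the Hodge index theorem, $H_K$ has at most one positive eigenvalue.

It remains to approximate $f$ by positive functions of the same kind. Let $\overline{\mathbf G}$ be a projective compactification of $\mathbf G$, of dimension $r$. Let $\widehat X$ be the closure of $\{(g,x,g\phi(x))\}$ in $\overline{\mathbf G}\times X\times Y$. Take very ample classes $A$ on $\overline{\mathbf G}$ and $B$ on $\widehat X$. The intersection of $r$ general members of $|tA+B|$ is irreducible by Bertini's theorem. Its function is
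\[
f_t(I)=\int_{\widehat X}(tA+B)^r\sigma_I\ \geq\ \int_{\widehat X}B^r\sigma_I>0,
\]
where positivity holds because $\widehat X\to Y$ is surjective. Finally $t^{-r}f_t\to(A^r)f$ as $t\to\infty$.
\end{proof}

We will need the following identity. If $\varphi$ is a function on the corners of a square, and $x',x''$ are the neighbors of the corner $x$, then
\begin{equation}\label{eq:square}
\sum_x(\varphi(x')-\varphi(x))(\varphi(x'')-\varphi(x))=(\varphi_{00}-\varphi_{01}-\varphi_{10}+\varphi_{11})^2.
\end{equation}

\begin{lemma}\label{lem:ops}
The following operations preserve Lorentzian functions, and also positive Lorentzian functions.
\begin{enumerate}
\item \emph{Restriction} to an interval of ideals $[I_0,I_1]$, viewed as the ideals of $I_1\setminus I_0$.
\item \emph{Weighting} by $\prod_{b\in I}w_b$, where $w>0$ and $w_{b'}\leq w_b$ whenever $b<b'$.
\item \emph{Contraction}: if $Q=Q_0\sqcup S\sqcup S^{\op}$, passing to the function
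\[
I\longmapsto\sum_\kappa f\big(I\sqcup\kappa\sqcup(S\setminus\kappa)\big)
\]
on $Q_0$, where $\kappa$ runs over the ideals of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $f$ is positive Lorentzian. The first two operations replace $H_K$ by a principal submatrix or a congruent matrix, and then decrease its diagonal.

The proof for contraction follows the local-to-global argument for tropical surfaces \cite{Cartwright}. Let $H$ be the matrix of the contracted function at an ideal $K$ of $Q_0$. We may assume that it has at least two rows. Let $w$ be the all-ones vector on its index set, and suppose $H(h,w)=0$. We must show $H(h,h)\leq0$.

Let $H^\kappa$ be the matrix of $f$ at $K\sqcup\kappa\sqcup(S\setminus\kappa)$. It is indexed by the rows of $H$ and by the $c\in S$ for which $\kappa^c=\kappa\,\triangle\,\{c\}$ is an ideal. On the rows of $H$ we have $H=\sum_\kappa H^\kappa$. For each such row $a$ we have $H^\kappa(a,c)=H^{\kappa^c}(a,c)>0$.

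For a function $\varphi$ on the ideals of $S$, let $u_\kappa$ be the vector $h$ extended by the coordinates $\varphi(\kappa^c)-\varphi(\kappa)$. The equations $H^\kappa(u_\kappa,w)=0$ form a Poisson equation for $\varphi$ on a connected weighted graph. It is solvable because $\sum_\kappa H^\kappa(h,w)=0$. For a solution, \eqref{eq:H1} gives $H^\kappa(u_\kappa,u_\kappa)\leq0$.

Sum these inequalities over $\kappa$. The terms linear in $h$ cancel between $\kappa$ and $\kappa^c$. The terms free of $h$ are multiples of values $f(K\sqcup\alpha\sqcup(S\setminus\beta))$ with $\beta\subset\alpha$ and $|\alpha\setminus\beta|=2$. If $[\beta,\alpha]$ is a square, the coefficient of this value is \eqref{eq:square}. If it is a chain $\beta\subset\gamma\subset\alpha$, the coefficient is $(\varphi(\alpha)-2\varphi(\gamma)+\varphi(\beta))^2$. Hence $H(h,h)\leq0$.
\end{proof}

\begin{proposition}\label{prop:flow}
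Suppose that the entries of all the $\nu_v$ add up to zero. Let $P$ be the disjoint union of the diagrams $\rho_e$. The summand in \eqref{eq:flow} is the diagonal of a Lorentzian function on $P\sqcup P^{\op}$. For fixed $k$, this function is computable in polynomial time.
\end{proposition}

\begin{proof}
Let $f(\lambda\sqcup(P\setminus\mu))$ be the product in \eqref{eq:flow}, with $\lambda_e$ used at the tail of $e$ and $\mu_e$ at its head. For $\GL_d$ we have $V_\mu^*\otimes\det^k=V_{\mu^\vee}$, where $\mu^\vee$ is the rotated complement of $\mu$ in the $d\times k$ rectangle. So the factor at $v$ is the multiplicity of $V_{\nu'}$ in $\bigotimes V_{\lambda_e}\otimes\bigotimes V_{\mu_e^\vee}$, where $\nu'$ is a shift of $\nu_v$.

If $\nu'$ is not a partition, then $f=0$. Otherwise the factor is the integral of $\prod\sigma_{\lambda_e}\prod\sigma_{\mu_e^\vee}$ over the Schubert variety $X_v\subseteq\Gr(d_v,n)$ dual to $\sigma_{\nu'}$, for large $n$. Map $X_v$ diagonally into one Grassmannian for each end of an arrow at $v$. Apply Proposition~\ref{prop:geom} to $\prod_vX_v$, and restrict to $\lambda_e,\mu_e\subseteq\rho_e$. The resulting degree is $|P|$, by the hypothesis on $\nu$.

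Each factor of $f$ can be computed by multiplying characters, which are Laurent polynomials in at most $k$ variables.
\end{proof}

\begin{remark}
Let $X,X'\subseteq Y$ be irreducible subvarieties of complementary dimensions. The function attached to $X\times X'$ has $\sum_\kappa z(\kappa)=[X]\cdot[X']$. Thus Theorem~\ref{thm:general} approximates this intersection number, given an oracle for the Schubert coefficients and one nonzero term, when the factors of $Y$ have bounded dimension.
\end{remark}

\section{Antichains}\label{sec:anti}

This section concerns the abelian case, which is the setting of \cite{OpenAI1,ChenLiu}. We prove the two estimates we need in a form suited to iteration.

Let $B$ be a set of $r$ disjoint pairs, whose $2r$ elements form an antichain. Let $F$ be Lorentzian of degree $r$ on this antichain. A \emph{transversal} $\sigma$ contains one element $\sigma_b$ of each pair $b$, and we call the other element $\bar\sigma_b$. Write $z$ for the restriction of $F$ to transversals, and $a_0=\sum_\sigma z(\sigma)$.

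For $s\neq c$, a set has \emph{type} $(s,c)$ if it contains no element of $s$, both elements of $c$, and one element of every other pair. Let $a(s,c)$ be the sum of $F$ over these sets, and put $a(s,s)=a_0$.

\begin{lemma}\label{lem:triangle}
We have $a(s,b)\,a(b,c)\leq2a_0\,a(s,c)$ for all $s,b,c\in B$.
\end{lemma}

\begin{proof}
This is clear if $b\in\{s,c\}$. Otherwise contract all the other pairs, and write $b=\{b^+,b^-\}$, and so on. If $s=c$, apply \eqref{eq:H3} to the four remaining elements. If $s\neq c$, then for signs $i,j$, inequality \eqref{eq:H3} gives
\[
F(c^i,b^+,b^-)\,F(c^i,s^j,c^{-i})\leq2\sum_{l=\pm}F(c^i,b^l,s^j)\,F(c^i,b^{-l},c^{-i}).
\]
Now sum over $i$ and $j$.
\end{proof}

We use this with a standard fact. If nonnegative numbers $a(s,c)$ have product at most $M^\ell$ along every simple cycle of length $\ell\geq1$, then there are $x_s>0$ with
\begin{equation}\label{eq:potential}
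x_s\,a(s,c)\leq Mx_c\qquad\text{for all }s,c.
\end{equation}
Indeed, let $x_c$ be the largest product of the numbers $a/M$ along a path ending at $c$, the empty path included.

Let $\mathcal N(\sigma)$ consist of $\sigma$ and all sets adjacent to it.

\begin{proposition}\label{prop:pairs}
For every function $h$ on $r$-element sets,
\[
\var_z(h)\leq3r^2\sum_\sigma\ \sum_{U,U'\in\mathcal N(\sigma)}\min(F(U),F(U'))\,(h(U)-h(U'))^2.
\]
\end{proposition}

\begin{proof}
By continuity we may assume $F>0$. Let $\sigma^c$ be $\sigma$ with its choice in $c$ reversed, and write $\nabla_cg(\sigma)=g(\sigma^c)-g(\sigma)$. Put
\[
q_{sc}(\sigma)=F(\sigma-\sigma_s+\bar\sigma_c)\quad(s\neq c),\qquad q_{ss}(\sigma)=z(\sigma)+z(\sigma^s).
\]
The number $q_{sc}$ is unchanged by reversing $s$ or $c$. We claim that every function $g$ on transversals satisfies
\begin{equation}\label{eq:bochner}
\var_z(g)\leq\tfrac18\sum_{s,c}D_{sc},\qquad\text{where }D_{sc}=\sum_\sigma q_{sc}(\nabla_cg)^2.
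\end{equation}
We use the method of Bakry and \'Emery \cite{BE}. Set $R_s=\sum_cq_{sc}\nabla_cg$.

First let $s\neq b$, and let $H$ be the matrix of $F$ at $\sigma-\sigma_s-\sigma_b$. Let $u$ have the coordinate $\nabla_cg(\sigma)$ at every addable element of each pair $c$. Then $H(u,\sigma_b)=R_s$, $H(u,\sigma_s)=R_b$ and $H(\sigma_s,\sigma_b)=z(\sigma)$. By \eqref{eq:H2},
\[
\frac{2R_sR_b}{z}\geq H(u,u)=2q_{bs}(\nabla_sg)^2+2q_{sb}(\nabla_bg)^2+\sum_{c\neq c'}k_{cc'}\nabla_cg\,\nabla_{c'}g.
\]
Here $k_{cc'}\geq0$ is a sum of entries of $H$, and it is unchanged by reversing $c$ or $c'$. Summing over $\sigma$ and using \eqref{eq:square}, we get
\[
\sum_\sigma R_sR_b/z\geq D_{sb}+D_{bs}.
\]

The same inequality holds for $s=b$. Indeed, \eqref{eq:square} and the Cauchy-Schwarz inequality give
\[
D_{ss}\leq\sum_\sigma R_s\nabla_sg\leq\Big(\sum_\sigma R_s^2/z\Big)^{1/2}\big(D_{ss}/2\big)^{1/2}.
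\]

The operator $Tg=-z^{-1}\sum_sR_s$ is self-adjoint in $L^2(z)$, and $\langle g,Tg\rangle=\frac12\sum D_{sc}$. Its kernel consists of the constants. We have shown $\|Tg\|^2\geq4\langle g,Tg\rangle$, so its nonzero eigenvalues are at least $4$. This proves \eqref{eq:bochner}.

Now let $g(\sigma)$ be the value of $h$ at a member of $\mathcal N(\sigma)$ that maximizes $F$. Put
\[
E_\sigma=\sum_{U\in\mathcal N(\sigma)}F(U)(h(U)-g(\sigma))^2,\qquad E=\sum_\sigma E_\sigma.
\]
Then $E$ is at most the double sum in the statement. Each $q_{sc}(\sigma)$ is a sum of values of $F$ at distinct members of $\mathcal N(\sigma)\cap\mathcal N(\sigma^c)$. So $q_{sc}(\nabla_cg)^2\leq2E_\sigma+2E_{\sigma^c}$, and $D_{sc}\leq4E$. Therefore $\var_z(h)\leq2\var_z(g)+2E\leq3r^2E$.
\end{proof}

\section{Posets with a relation}\label{sec:rel}

On an antichain $S$, the diagonal can be concentrated on $\varnothing$ and $S$. Every single element then determines the whole ideal. We show that one order relation rules this out, uniformly in $f$.

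We begin with an approximate form of the local optimality criterion for valuated matroids \cite{Murota}.

\begin{lemma}\label{lem:descent}
Let $f$ be positive Lorentzian, and suppose $f(I')\leq f(I)$ for all $I'$ adjacent to $I$. Then $f(J)\leq4^{n^2}f(I)$ for every $J$, where $n=|J\setminus I|$.
\end{lemma}

\begin{proof}
Call $J'$ a \emph{step} from $J$ if it is adjacent to $J$ and $|J'\setminus I|=|J\setminus I|-1$. If $J\neq I$, a step exists: exchange a maximal element of $J\setminus I$ for a minimal element of $I\setminus J$. Let $J_1$ be a step maximizing $f$. It suffices to prove $f(J)\leq16^{n-1}f(J_1)$.

For $n=1$ this is the hypothesis. For $n\geq2$, induction gives a step $J_2$ from $J_1$ with $f(J_1)\leq16^{n-2}f(J_2)$. Put $K=J\cap J_2$. Let $u$ and $w$ be the indicator vectors of the minimal elements of $J\setminus K$ and of $J_2\setminus K$. Then $H_K(u,u)\geq f(J)$ and $H_K(w,w)\geq f(J_2)$. Moreover $H_K(u,w)$ is a sum of at most four values of $f$ at steps from $J$. By \eqref{eq:H1}, $f(J)f(J_2)\leq16f(J_1)^2$, and the claim follows.
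\end{proof}

\begin{proposition}\label{prop:between}
Let $S$ be a poset that is not an antichain, and let $f$ be Lorentzian of degree $|S|$ on $S\sqcup S^{\op}$. There is an ideal $\kappa\neq\varnothing,S$ with
\[
z(\kappa)\geq c_1\min(z(\varnothing),z(S)),
\]
where $c_1>0$ depends only on $|S|$.
\end{proposition}

\begin{proof}
We may assume $f>0$. Put $n=|S|$ and $T(\alpha,\beta)=f(\alpha\sqcup(S\setminus\beta))$. Multiplying $T$ by a constant and by $t^{|\alpha|}$ for a suitable $t$, we reduce to the case $z(\varnothing)=z(S)=1$. Let $\eta$ be the largest of the other values of $z$. We may assume $\eta<1$, and we put $\lambda=\eta^{-1/n}$. We must bound $\lambda$ in terms of $n$.

Restrict $\alpha$ and $\beta$ to sets of minimal elements of $S$, and weight by $\lambda^{|\alpha|}$. We obtain a function as in Section~\ref{sec:anti}. None of these sets is $S$, so $a_0\leq2^n$. Also $a(s,c)\geq\lambda T(\{c\},\{s\})$. By Lemma~\ref{lem:triangle} and \eqref{eq:potential}, there are $y_c>0$ such that
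\[
T(\{c\},\{s\})\,y_s\leq2^{n+1}y_c/\lambda\qquad\text{for all minimal }c,s.
\]
Extend $y$ to $S$ by $y_b=\min\{y_c:c\leq b,\ c\text{ minimal}\}$. The weights $1/y_b$ are admissible on $S^{\op}$ in Lemma~\ref{lem:ops}. Hence $T(\alpha,\beta)\prod_{b\in\beta}y_b$ is positive Lorentzian. Let $\Phi(\alpha)$ be its maximum over $\beta$. Then
\begin{equation}\label{eq:Phi}
\Phi(\varnothing)=1,\qquad\Phi(\{c\})\leq2^{n+1}y_c/\lambda,\qquad\Phi(S)=\prod_{b\in S}y_b.
\end{equation}

For $b$ addable to $\alpha$, put $\gamma(b\,|\,\alpha)=\Phi(\alpha+b)/\Phi(\alpha)$. Let $C=4^{n^2}$. Suppose $a$ is addable to $\alpha$, and $b$ is addable to $\alpha+a$. We claim that
\begin{equation}\label{eq:DR}
\gamma(b\,|\,\alpha+a)\leq\begin{cases}C\gamma(b\,|\,\alpha)&\text{if }a\not<b,\\ C\gamma(a\,|\,\alpha)&\text{if }a<b.\end{cases}
\end{equation}
To see this, restrict the first argument to $[\alpha,\alpha+a+b]$. Give $a$ the weight $1/\gamma(a\,|\,\alpha)$. Give $b$ the weight $1/\gamma(b\,|\,\alpha)$ in the first case, and the same weight as $a$ in the second. A pair $(\alpha,\beta)$ attaining $\Phi(\alpha)$ now satisfies the hypothesis of Lemma~\ref{lem:descent}. Its conclusion, for a pair attaining $\Phi(\alpha+a+b)$, is \eqref{eq:DR}.

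It follows by induction on $|\alpha|$ that
\[
\gamma(b\,|\,\alpha)\leq C^{|\alpha|}\Phi(\{c\})\qquad\text{for every minimal }c\leq b.
\]
For the inductive step, remove a maximal element $a$ of $\alpha$, chosen with $a\geq c$ if $c\in\alpha$, and apply \eqref{eq:DR}. If $c\notin\alpha$, then $b=c$ and the first case applies.

Now build $S$ one element at a time, and for each $b$ choose a minimal $c\leq b$ with $y_c=y_b$. By \eqref{eq:Phi},
\[
\prod_by_b=\Phi(S)\leq C^{n^2}(2^{n+1}/\lambda)^n\prod_by_b.
\]
Thus $\lambda\leq2^{n+1}C^n$.
\end{proof}

Write $\var_z(\varphi\,|\,b)$ for the sum of the variances of $\varphi$ on $\{\kappa:b\in\kappa\}$ and on $\{\kappa:b\notin\kappa\}$.

\begin{corollary}\label{cor:noise}
For every $p$ there is $0<c_2<1$ with the following property. In the situation of Proposition~\ref{prop:between}, if $|S|\leq p$, then every function $\varphi$ satisfies
\[
\frac1{|S|}\sum_{b\in S}\var_z(\varphi\,|\,b)\geq c_2\var_z(\varphi).
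\]
\end{corollary}

\begin{proof}
Let $R=\sum_b\var_z(\varphi\,|\,b)$. Two ideals $\kappa,\kappa'$ that are not complementary agree on some $b$. So
\begin{equation}\label{eq:agree}
\min(z(\kappa),z(\kappa'))(\varphi(\kappa)-\varphi(\kappa'))^2\leq2R.
\end{equation}
Let $\kappa^*$ maximize $z$. It suffices to bound each $z(\kappa)(\varphi(\kappa)-\varphi(\kappa^*))^2$ by a constant times $R$. Only the case $\kappa=S\setminus\kappa^*$ remains.

In that case there are no relations between $\kappa$ and $\kappa^*$. Put $S'=\kappa^{\op}\sqcup\kappa^*$. Then $S'\sqcup S'^{\op}=S\sqcup S^{\op}$, and the ideals $\varnothing,S'$ of $S'$ correspond to $\kappa,\kappa^*$. Proposition~\ref{prop:between} for $S'$ gives a third ideal $\kappa'$ of $S$ with $z(\kappa')\geq c_1z(\kappa)$. Apply \eqref{eq:agree} to $\kappa,\kappa'$ and to $\kappa',\kappa^*$.
\end{proof}

\section{A Poincar\'e inequality}\label{sec:poincare}

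Let $P$ and $f$ be as in Theorem~\ref{thm:general}, with $Z>0$. Implied constants depend only on $p$. We call the indices $e=1,\dots,m$ \emph{arrows}, and put $Q_e=P_e\sqcup P_e^{\op}$.

A \emph{state} $\xi$ is an ideal of $\bigsqcup_eQ_e$ of size $|P|$. It is \emph{regular} at $e$ if $\xi\cap Q_e=\kappa_e\sqcup(P_e\setminus\kappa_e)$ for an ideal $\kappa_e$ of $P_e$. The states that are regular everywhere carry the probability measure $\pi=z/Z$.

\begin{definition}
A \emph{class} $\theta$ is specified by a set $D$ of \emph{marked} arrows and an ideal $I$ of $\bigsqcup_{e\in D}Q_e$, its \emph{pattern}. It consists of the states that restrict to $I$ and are regular outside $D$. Its \emph{mass} is $a_\theta=\sum_{\xi\in\theta}f(\xi)$.
\end{definition}

Let $W_J(\xi)$ be the maximum of $f(\xi)/a_\theta$ over the classes $\theta\ni\xi$ of positive mass with at most $J$ marked arrows. It is zero if there is no such class.

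\begin{theorem}\label{thm:poincare}
There are $J=O(\log^2m)$ and $\Lambda=\exp(O(\log^3m))$ such that every function $G$ on states satisfies
\[
\var_\pi(G)\leq\Lambda\sum_{\{\xi,\xi'\}\text{ adjacent}}\min(W_J(\xi),W_J(\xi'))\,(G(\xi)-G(\xi'))^2.
\]
\end{theorem}

We start by observing every $\kappa_e$, so that almost no variance is left, and then gradually erase the observations. The induction involves other measures besides $\pi$.

A \emph{link} $\cL$ consists of one class, or of two classes with the same marked set and adjacent patterns. We require these classes to have positive mass. Its measure $\mu_\cL$ is $f/a_\theta$ on each of its classes $\theta$.

An \emph{observation} $\Pi=(\Pi_e)$ is a partition, for each $e$, of the lattice of ideals of $P_e$ into intervals. A choice of one block of $\Pi_e$ for every unmarked $e$ cuts out a \emph{cell} of $\cL$. Fix $G$, and let $V_\cL(\Pi)$ be the sum over cells of the variance of $G$ under $\mu_\cL$. Refining $\Pi$ does not increase $V_\cL(\Pi)$.

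Call an interval $[\kappa^-,\kappa^+]$ \emph{Boolean} if $\kappa^+\setminus\kappa^-$ is an antichain. The first lemma erases Boolean intervals on all arrows at once, at a polynomial cost.

\begin{lemma}\label{lem:merge}
There is $j_0=O(\log m)$ with the following property. Suppose each $\Pi'_e$ either equals $\Pi_e$, or is obtained from it by merging singleton blocks into one Boolean interval. Then for every link $\cL$, with marked set $D$,
\[
V_\cL(\Pi')\leq m^{O(1)}\sum_{\cL'}V_{\cL'}(\Pi).
\]
The sum is over the links whose marked sets $D'\supseteq D$ have $|D'\setminus D|\leq j_0$.
\end{lemma}

\begin{proof}
Fix a cell of $\cL$ for $\Pi'$. Let $M$ be the set of unmarked arrows whose block in this cell is the newly merged one.

\emph{Step 1: passing to pairs.} For $e\in M$, each element of the antichain $\kappa_e^+\setminus\kappa_e^-$ has a copy in $P_e$ and a copy in $P_e^{\op}$, and these form a pair. If $\cL$ has two patterns $I,I'$, the two elements of $I\,\triangle\,I'$ form one more pair $y$. Let $B$ be the set of all these pairs. If $B$ is empty, the cell is also a cell for $\Pi$, so assume it is not.

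Restrict $f$ to $[I\cap I',I\cup I']$ on the marked arrows, where $I'=I$ if there is one class. Normalize it by giving each element of $y$ the weight $1/a_\theta$ of its class. If there is one class, divide by $a_\theta$ instead. From the result we form the following functions, which are Lorentzian by Lemma~\ref{lem:ops}. Restricting an arrow to a block means restricting both halves of $Q_e$.
\begin{itemize}
\item Restrict every unmarked arrow to its block, and contract those outside $M$. This gives a function $F$ on the pairs $B$.
\item For $E\subseteq M$, restrict the arrows of $E$ to their blocks, and contract all other unmarked arrows without restricting them. This gives a function $A_E$ on the pairs $B_E$, consisting of the pairs from $E$, and $y$ if present.
\end{itemize}

The value $F(U)$ is a sum over a set of states, which we call the \emph{atom} of $U$. Let $h(U)$ be the $f$-weighted mean of $G$ on the atom, chosen arbitrarily if $F(U)=0$. The cell is the union of the atoms of the transversals. Its variance is the sum of the variances inside these atoms, plus the variance of $h$ on transversals. Summed over all cells, the first part is at most $V_\cL(\Pi)$. It remains to bound the second part.

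Suppose $U$ contains exactly one element of each pair outside $B_E$. Write $A_E(U)$ for the value of $A_E$ on the part of $U$ in $B_E$. This part determines a class $\theta(E,U)$, with marked set $D\cup E$, that contains the atom of $U$. The ratio
\[
w_E(U)=F(U)/A_E(U)
\]
is the fraction of the mass of this class that lies in the atom. We set $w_E(U)=0$ if $F(U)=0$.

\emph{Step 2: scaling.} Let $a_E(s,c)$ be the numbers attached to $A_E$ in Section~\ref{sec:anti}. They do not increase as $E$ grows. Also $a_E(s,s)\leq2$, since $\mu_\cL$ has mass at most $2$. Put
\[
\bar a_t(s,c)=\min\{a_E(s,c):s,c\in B_E,\ |E|\leq t+2\}.
\]
Add the arrow of $b$, if any, to a minimizing set $E$. Lemma~\ref{lem:triangle} then gives
\[
\bar a_{t+1}(s,b)\,\bar a_{t+1}(b,c)\leq4\bar a_t(s,c).
\]
Take $t=\lceil\log_2|B|\rceil$. Given a simple cycle of length $\ell$, combine its consecutive arcs two at a time, and repeat this $t$ times. We find that the product of $\bar a_t$ along the cycle is at most $4^\ell$. By \eqref{eq:potential}, there are $x_b>0$ with $x_s\bar a_t(s,c)\leq4x_c$.

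Multiply $F(U)$ and every $A_E(U)$ by $\prod_bx_b^{1-|U\cap b|}$. The functions stay Lorentzian. Their values on transversals, and the ratios $w_E$, do not change. Now let $U$ be a transversal or a set of some type $(s,c)$. There is a set $E(U)$ of at most $t+2$ arrows such that
\begin{equation}\label{eq:four}
A_E(U)\leq4\qquad\text{for all }E\supseteq E(U).
\end{equation}

\emph{Step 3: comparing with links.} Apply Proposition~\ref{prop:pairs} to the scaled $F$ and to $h$. Consider one term, with distinct $U,U'\in\mathcal N(\sigma)$ and $w=\min(F(U),F(U'))>0$.

If $U$ and $U'$ are adjacent, let $E$ consist of $E(U)$, $E(U')$ and the arrows of $M$ on which they differ. Then $w_E(U),w_E(U')\geq w/4$.

Otherwise $U=\sigma-i+j$ and $U'=\sigma-i'+j'$, with $i\neq i'$ and $j\neq j'$. The four sets
\[
\sigma,\qquad T=\sigma-i-i'+j+j',\qquad R=\sigma-i+j',\qquad R'=\sigma-i'+j
\]
are adjacent to both $U$ and $U'$. Let $E$ consist of $E(U),E(U'),E(R),E(R')$ and the arrows of $M$ containing $i,i',j,j'$. Again $w_E(U),w_E(U')\geq w/4$. The three-term inequality for $A_E$, together with \eqref{eq:four}, gives $A_E(\sigma)A_E(T)\leq64$. The three-term inequality for $F$ then gives
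\[
w^2\leq2F(\sigma)F(T)+2F(R)F(R')\leq128\,w_E(\sigma)w_E(T)+32\,w_E(R)w_E(R').
\]
So one of the four sets has $w_E\geq w/13$.

In both cases $|E|\leq4t+12$, and $U$ is joined to $U'$ by a path of length at most two on which $w_E\geq w/13$. Let $U_1,U_2$ be consecutive on this path. The classes $\theta(E,U_1)$ and $\theta(E,U_2)$ form a link $\cL'$. The two atoms form one cell of $\cL'$ for $\Pi$, because the blocks of $\Pi$ on $M\setminus E$ are singletons. The variance on that cell is at least $\frac{w}{26}(h(U_1)-h(U_2))^2$.

Thus every term in Proposition~\ref{prop:pairs} is at most $52$ times a sum of one or two cell variances. The link $\cL'$ and its cell determine the original cell of $\cL$ and the sets $U_1,U_2$. Hence each cell variance is used at most $|B|^{O(1)}$ times. Since $|B|\leq pm+1$, the lemma follows.
\end{proof}

The second lemma erases any other interval at no cost, but only with a small probability. The idea of comparing a noisy observation with an erasure comes from information theory; see \cite{PW}.

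\begin{lemma}\label{lem:erase}
Let $[\kappa^-,\kappa^+]$ be a block of $\Pi_e$ that is not Boolean, and put $S=\kappa^+\setminus\kappa^-$. Let $\Pi^b$ be obtained from $\Pi$ by splitting this block according to whether $b\in\kappa_e$. Let $\Pi^*$ be obtained by splitting it into singletons. Then for every link $\cL$,
\[
c_2V_\cL(\Pi)+(1-c_2)V_\cL(\Pi^*)\leq\frac1{|S|}\sum_{b\in S}V_\cL(\Pi^b).
\]
\end{lemma}

\begin{proof}
We may assume $e$ is unmarked. Fix a cell for $\Pi$ that uses the given block. Restrict and normalize $f$ as in Step 1 above, and contract everything except $S\sqcup S^{\op}$, including the pair $y$. This shows that the marginal of $\mu_\cL$ on $\kappa_e$, within the cell, is the diagonal $z$ of a Lorentzian function.

Let $\varphi(\kappa_e)$ be the conditional mean of $G$. The cell contributes $\var_z(\varphi)$ to $V_\cL(\Pi)-V_\cL(\Pi^*)$. It contributes $\var_z(\varphi\,|\,b)$ to $V_\cL(\Pi^b)-V_\cL(\Pi^*)$. Apply Corollary~\ref{cor:noise}.
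\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poincare}]
Let $\Pi$ be random, with the $\Pi_e$ independent. Let $\epsilon_j$ be the maximum of $\mathbb E\,V_\cL(\Pi)$ over links with at most $j$ marked arrows. We change the law of each $\Pi_e$ by three kinds of moves. Each move may be applied to any portion of the probability mass.
\begin{enumerate}
\item Refine the partition.
\item Replace the uniform mixture of the $\Pi^b_e$ in Lemma~\ref{lem:erase} by the mixture of $\Pi_e$ and $\Pi_e^*$ with probabilities $c_2$ and $1-c_2$.
\item Merge singleton blocks into one Boolean interval.
\end{enumerate}
Moves 1 and 2 do not increase any $\epsilon_j$. In a \emph{round}, we apply move 3 at most once to each portion of mass, on all arrows simultaneously. For $j+j_0\leq J$, the sum in Lemma~\ref{lem:merge} has at most $(m+1)^{j_0}16^{pJ}$ terms. So a round gives
\begin{equation}\label{eq:round}
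\epsilon_j^{\text{new}}\leq m^{O(j_0)}16^{pJ}\,\epsilon_{j+j_0}^{\text{old}}.
\end{equation}

Consider one arrow. Call a partition \emph{reachable} if finitely many moves give it positive probability, starting from the partition into singletons. By dividing the mass at the start, we can give positive probability to all reachable partitions at once.

We claim that if the members of an interval are singleton blocks of a reachable partition, then merging them gives a reachable partition. We use induction on the size of the interval. If it is Boolean, use move 3. Otherwise each $b\in S$ divides it into two smaller intervals. By induction, applied twice, the partition having these two as blocks is reachable. Move 2 now proves the claim.

In particular the partition with one block is reachable. There are finitely many posets with at most $p$ elements. So there are $r_0$ and $q>0$, depending only on $p$, such that $r_0$ rounds give one block with probability $q$. Move 1 returns the remaining mass to singletons.

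Repeat this $\lceil q^{-1}\log(2m)\rceil$ times on the remaining mass. After these $K=O(\log m)$ rounds, with probability at least $1/2$ every $\Pi_e$ has one block. The link with no marked arrows has measure $\pi$. Hence $\var_\pi(G)\leq2\epsilon_0$ at the end. Take $J=Kj_0$. By \eqref{eq:round},
\[
\var_\pi(G)\leq\exp(O(\log^3m))\,\epsilon_J^{\text{initial}}.
\]
Initially all blocks are singletons. Each cell of a link is then one state or two adjacent states, and $\mu_\cL\leq W_J$. So $\epsilon_J^{\text{initial}}$ is at most the sum in the theorem.
\end{proof}

\section{The algorithm}\label{sec:alg}

As in \cite{JSV}, we use annealing and give weights to the irregular states. We need not estimate the masses $a_\theta$. It is enough to start with weights that are too large, and to lower a weight whenever it slows the chain down.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $n=|P|$, $N=m+L+1/\varepsilon$ and $\delta=2^{-CN}$, with $C$ a large constant. Take $J$ and $\Lambda\geq1$ from Theorem~\ref{thm:poincare}. Let $M$ be the number of classes with at most $J$ marked arrows; only these classes are used below. Then $M=\exp(O(\log^3m))$, and also $M=2^{O(m)}$.

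\emph{Annealing.} For $0\leq i\leq\ell$, put $t_i=(1-\frac1{2n})^{\ell-i}$. In the first copy of $P$, give weight $t_i^{-1}$ to the elements of $\kappa^0$ and weight $t_i$ to the others. By Lemma~\ref{lem:ops} we obtain, after rescaling, Lorentzian functions $f_i$ with diagonals
\[
z_i(\kappa)=z(\kappa)\,t_i^{|\kappa\triangle\kappa^0|}.
\]
Let $Z_i$ and $\pi_i$ be the corresponding sums and probability measures. For a suitable $\ell=N^{O(1)}$ we have $\pi_0(\kappa^0)\geq1-\delta$. Moreover $Z_\ell=Z$ and $\pi_{i-1}\leq2\pi_i$.

\emph{The chain at level $i$.} We keep a weight $\omega_\theta$ for every level and class. The weights are \emph{valid} if $\omega_\theta\geq Z_i/a_\theta$ whenever $a_\theta>0$, with masses computed from $f_i$.

Give a state $\xi$ the weight $f_i(\xi)\max_{\theta\ni\xi}\omega_\theta$, and \emph{charge} each visit to $\xi$ to a class attaining the maximum. Join adjacent states. For each ideal $\kappa$ of $P$, add a \emph{ground} vertex of weight $z_i(\kappa)$, joined to the corresponding regular state. Delete the states lying in no class, and all vertices of weight zero. The degrees are at most $\Delta=n^2+1$. Run the Metropolis chain that proposes each neighbor with probability $1/(2\Delta)$.

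Watch this chain only when it is at a ground vertex. The resulting \emph{trace chain} is lazy, and reversible for $\pi_i$. Its Dirichlet form at $g$ is the least energy of an extension of $g$ to the whole graph, divided by $Z_i$. For valid weights, this is at least
\[
\frac1{2\Delta}\min_G\Big(\sum_\kappa\pi_i(\kappa)(g(\kappa)-G(\kappa))^2+\sum_{\{\xi,\xi'\}}\min(W_J(\xi),W_J(\xi'))(G(\xi)-G(\xi'))^2\Big).
\]
By Theorem~\ref{thm:poincare}, the spectral gap is at least $1/(4\Delta\Lambda)$. So $R=\Lambda N^{O(1)}$ trace steps take $\pi_{i-1}$ to within $\delta$ of $\pi_i$ in total variation.

A \emph{run} starts at $\kappa^0$ and makes $R$ trace steps at each level in turn. For valid weights, its law after level $i$ is within $(i+1)\delta$ of $\pi_i$. The ratio $Z_{i-1}/Z_i$ is the $\pi_i$-mean of $(1-\frac1{2n})^{|\kappa\triangle\kappa^0|}$, which lies in $[\frac12,1]$. A \emph{trial} estimates each ratio from $O(\ell/\varepsilon^2)$ independent runs, and divides $z(\kappa^0)$ by the product of the estimates. By Chebyshev's inequality, a trial with valid weights has relative error at most $\varepsilon$ with probability at least $0.9$.

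\emph{Finding the weights.} There is $L'=N^{O(1)}$ such that all the ratios $Z_i/a_\theta$ with $a_\theta>0$ lie in $[2^{-L'},2^{L'}]$. Start with all weights equal to $2^{L'}$, and perform $A=200L'\ell M$ trials in succession. Suppose that more than $T$ visits are charged to one class during one level of one run. Then abort the trial, and halve the weight of that class at that level. At the end, return the result of a uniformly random trial, or $0$ if that trial was aborted.

Suppose the weights are valid, and call a class \emph{light} if $\omega_\theta a_\theta\leq2Z_i$. In one trace step started from $\pi_i$, the expected number of visits to a state is at most its weight divided by $Z_i$. In $R$ trace steps started from $\pi_{i-1}\leq2\pi_i$, a light class is therefore charged at most $4R$ visits in expectation. So a given level of a given run halves a light class with probability at most $4RM/T+\ell\delta$.

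Choose $T=ARM\,N^{O(1)}$ large enough. By our choice of $\delta$, with probability at least $0.99$ no light class is ever halved. In that event the weights stay valid, so at most $2L'\ell M=A/100$ trials are aborted. The total probability of a wrong answer is at most $0.01+0.01+0.1<1/4$. Each level of each run takes $O(R+MT)$ steps, which gives the stated running time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the entries of all the $\nu_v$ do not add up to zero, then $Z=0$. Otherwise we only need a starting point $\kappa^0$.

Let $\nu_v^+$ and $-\nu_v^-$ be the sums of the positive and of the negative entries of $\nu_v$. Add a vertex $o$ of rank one and weight zero. Add $\nu_v^+$ arrows $v\to o$ and $\nu_v^-$ arrows $o\to v$, each with capacity one box. Let $\kappa^0$ fill the new arrows and leave the old ones empty. Then $z(\kappa^0)>0$, because $V_{\nu_v}$ occurs in $V^{\otimes\nu_v^+}\otimes(V^*)^{\otimes\nu_v^-}$ for the standard representation $V$.

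The original number $Z$ is the sum of the terms in which all new arrows are empty. Take the function of Proposition~\ref{prop:flow}, and give each new box in $P$ the weight $\eta$. For $\eta=\varepsilon2^{-N^{O(1)}}$, the other terms add up to at most $\varepsilon/4$. Apply Theorem~\ref{thm:general} with error $\varepsilon/4$. Since $Z$ is an integer, we return $0$ if the estimate is below $1/2$, and the estimate otherwise.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Put $\gamma=\alpha-\beta$. By \cite[Theorem 1]{DSW}, the first number is the dimension of the space of semi-invariants of weight $\langle\beta,\cdot\rangle$ on the representations of dimension $\gamma$. Cauchy's formula writes this dimension in the form \eqref{eq:flow}, with ranks $\gamma_v$ and with $V_{\nu_v}$ a power of the determinant; vertices of rank zero are deleted. By \cite[Section 4]{DSW}, an arrow $u\to v$ only carries partitions with at most $\beta_u$ columns and $\gamma_v$ rows. So Theorem~\ref{thm:main} applies.

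For the second number, the dual Cauchy formula gives \eqref{eq:flow} with $\rho_e$ the $\dim E_u\times\dim E_v$ rectangle, and with $\lambda_e$ transposed at the head of $e$. Transposition is an isomorphism of posets. The proofs of Proposition~\ref{prop:flow} and Theorem~\ref{thm:main} are therefore unchanged.
\end{proof}

\section{An example with two boxes}\label{sec:example}

We first show that matroid exchange fails in rank two. Take a vertex of weight $(1,1)$ with two outgoing arrows. The nonzero terms are
\[
(\lambda\,|\,\mu)=(1,1\,|\,0,0),\qquad(1,0\,|\,1,0),\qquad(0,0\,|\,1,1).
\]
These are not the bases of a matroid. Exchanging the first coordinate between the outer two vectors would require $\lambda=(0,1)$.

Now give every arrow the capacity $(1,1)$, so that each $P_e$ is a chain of two boxes. Label its ideals $0,1,2$ by their size. On an oriented cycle with all weights zero, there are three nonzero terms, and any two of them differ on every arrow. So no chain with local moves can connect the regular states directly.

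For the marginal $z$ on one arrow in Lemma~\ref{lem:erase}, the matrix at the empty ideal is
\[
\begin{pmatrix}z(2)&z(1)\\ z(1)&z(0)\end{pmatrix}.
\]
Proposition~\ref{prop:between} thus comes from $z(1)^2\geq z(0)z(2)$. One round merges $\{0,1\}$ or $\{1,2\}$ on each arrow, by the toss of a fair coin. Move 2 then erases each arrow completely with probability $c_2$, and restores the others to singletons. After $O(\log m)$ repetitions, with high probability nothing is observed.

\begin{remark}
The bound on capacities enters through the constants $c_2$, $q$ and $r_0$, which deteriorate as the diagrams grow. We do not know whether Theorem~\ref{thm:main} holds for unbounded capacities, or with polynomial running time when $k\geq2$.
\end{remark}

\end{document}
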